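\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\one{{\bf 1}}
\def\TV{{\rm TV}}
\def\Var{{\rm Var}}
\def\Cov{{\rm Cov}}
\def\ee{{\rm e}}
\def\eps{\varepsilon}

\title{Sharp Detectability Conditions for Motifs of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $H_n$ (the `motif') is planted at a random location in an Erd\H{o}s--R\'enyi graph with $n$ vertices and edge probability $q$. Javadi and Montanari found the detection threshold for motifs with $n^{o(1)}$ vertices, and left larger motifs open. Later work narrowed the gap, but did not close it for motifs whose maximum density is of order $\log n$.

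We close this gap for all motifs, including spanning ones. The threshold is governed by a new parameter, the hub density $\Gamma_q(H_n)$, which can be approximated in polynomial time. Let $q$ be fixed. If the hub density exceeds $n$ by a polylogarithmic factor, the motif can be detected with vanishing error. If it falls below $n$ by a polylogarithmic factor, no test is asymptotically better than counting edges, and we obtain the optimal error. The results extend to any number of planted copies and, at the level of exponents, to all densities with $q(1-q)=n^{-o(1)}$.

The parameters used in earlier work cannot describe this threshold. Two motifs with the same degree sequence, maximum density and leading eigenvalue can lie on opposite sides of it.
\end{abstract}

\section{Introduction}

A pattern of connections is called a motif when it appears in a network more often than a random model can explain \cite{milo}. Javadi and Montanari \cite{JM} turned this idea into a testing problem: the pattern is planted in a random graph, and one asks whether it leaves a statistical trace. This paper studies that question for patterns of every size and shape.

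\begin{definition}
Let $\P_{0,n},\P_{1,n}$ be laws of a graph on $[n]$. The \emph{risk} of a test $T$ is $\P_{0,n}(T=1)+\P_{1,n}(T=0)$; its minimum is $1-\|\P_{0,n}-\P_{1,n}\|_{\TV}$. The laws are \emph{strongly distinguishable} if the minimum risk tends to $0$, and \emph{weakly distinguishable} if its limit superior is less than $1$.
\end{definition}

Let $q=q_n\in(0,1)$, and let $H_n$ be a graph with at least one edge and at most $n$ vertices. Under $\P_{0,n}$, each pair is an edge independently with probability $q$. Under $\P_{1,n}$, we draw $G_0\sim\P_{0,n}$ and an independent uniform injection $\varphi:V(H_n)\to[n]$, and observe $G=G_0\cup\varphi(E(H_n))$.

Write $d(H)=\max_{F\subseteq H}e(F)/v(F)$ for the maximum density. For fixed $q$ and $v(H_n)=o(n)$, Theorems 1 and 2 of \cite{JM} show that the laws are strongly distinguishable if
\begin{equation}\label{eq:JM1}
\liminf_{n\to\infty}\frac{d(H_n)\log(1/q)}{\log n}>1\,,
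\end{equation}
and are not weakly distinguishable if
\begin{equation}\label{eq:JM2}
\limsup_{n\to\infty}\frac{d(H_n)\log(1/q)+(5/2)\log v(H_n)}{\log n}<1\,.
\end{equation}
These conditions meet when $v(H_n)=n^{o(1)}$. Sharp conditions for larger motifs, and for densities that vary with $n$, are posed there as open problems. We are led to three questions:
\begin{itemize}
\item Where is the threshold for a motif of polynomial, or even linear, size?
\item Which feature of the motif takes the place of $d(H)$?
\item Below the threshold, how well can any test do?
\end{itemize}

Our results are as follows.
\begin{enumerate}
\item Section \ref{sec:stat} defines the hub density $\Gamma_q(H)$. It shows that for fixed $q$ the threshold lies at $\Gamma_q(H_n)=n$ up to polylogarithmic factors, with no assumption on $H_n$. Below the threshold the edge count is an asymptotically optimal test. The exponent remains sharp whenever $q(1-q)=n^{-o(1)}$.
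\item Section \ref{sec:multi} extends both statements to an arbitrary number of independently planted copies.
\item Appendix \ref{app:ex} works out examples. They settle the hypercube example of \cite{JM}, and show that degrees, maximum density and leading eigenvalue together do not determine detectability.
\end{enumerate}

Two regimes are not resolved here. One is the polylogarithmic window around $\Gamma_q(H_n)=n$. The other is that of polynomially small $q(1-q)$, where our theorems hold but leave a polynomial gap. Examples \ref{ex:log} and \ref{ex:sparse} show that $\Gamma_q$ alone cannot decide these cases.

\subsection{Related work}

The closest work is by Elimelech and Huleihel \cite{EH}. They study a more general model, in which each planted edge is kept with probability $p$, and give conditions in terms of $d(H)$, $e(H)$ and the maximum degree $\Delta(H)$. For $p=1$ and fixed $q$, their results read as follows. If $d(H_n)=o(\log v(H_n))$, the threshold is at $\max\{e(H_n),\Delta(H_n)^2\}=n^{1+o(1)}$. If $d(H_n)=\Omega(\log v(H_n))$, their impossibility condition amounts to \eqref{eq:JM2} with $2$ in place of $5/2$. For motifs of polynomial size and logarithmic density, this determines the critical value of $d(H_n)$ only up to a constant factor, which corresponds to a polynomial factor in $n$. Example \ref{ex:twins} shows that no criterion based on these three parameters can close the gap. We do not treat $p<1$.

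Particular motifs have been studied in detail, among them complete bipartite graphs \cite{RHS}, stars \cite{NPW}, and matchings and spanning trees \cite{WM,AALRS}. For general motifs, \cite{YZZ} identifies the best constant-degree tests, and \cite{MNSSZ,LPRZ,Hul} study recovery rather than detection.

We borrow several ideas. The search for a densest subgraph is the test of \cite{JM}. Expanding the second moment over subgraphs is standard, see \cite{EH}; Wee and Mao \cite{WM} use a cluster expansion to analyze planted matchings. Chhor and Knight \cite{CK} maximize a truncated statistic over vertex subsets to detect dense bipartite graphs, and our test has the same form. Our layering of the motif is a variant of the peeling procedure of Barenboim and Elkin \cite{BE}.

\subsection{Notations}

We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$, and $e(U)$ for the number of edges inside a vertex set $U$. We let $(n)_s=n!/(n-s)!$. Logarithms are natural, $\ee$ is their base, and $\Phi$ is the standard normal distribution function. Throughout,
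\[
N=\binom n2\,,\qquad \lambda=\frac{1-q}{q}\,,\qquad M=\frac{\log n}{q(1-q)}\,,\qquad \theta_n=e(H_n)\sqrt{\frac{\lambda}{N}}\,.
\]
For fixed $q$ we have $M=\Theta(\log n)$ and $\theta_n=\Theta(e(H_n)/n)$.

\section{Statistical limits on hypothesis testing}\label{sec:stat}

Let $D=\lceil d(H)\rceil$. By Hakimi's theorem \cite{Hak}, the edges of $H$ can be oriented so that every out-degree is at most $D$. Fix any such orientation; our results hold for each choice. Let $\partial v$ be the set of out-neighbors of $v$.

\begin{definition}
For $A\subseteq V(H)$, let
\[
W(A)=\sum_{v,w\in V(H)}\Big(q^{-|\partial v\cap\partial w\cap A|}-1\Big)\,,
\]
where the sum is over ordered pairs, including $v=w$. The \emph{hub density} of $H$ is
\[
\Gamma_q(H)=\max_{\emptyset\ne A\subseteq V(H)}\frac{W(A)}{|A|}\,.
\]
\end{definition}

Let $c(T)$ be the number of vertices $v$ with $T\subseteq\partial v$. Since $1/q=1+\lambda$,
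\begin{equation}\label{eq:hyper}
W(A)=\sum_{\emptyset\ne T\subseteq A}\lambda^{|T|}c(T)^2\,.
\end{equation}
Thus $\Gamma_q(H)$ is the maximum density of a weighted hypergraph whose edges have size at most $D$. Informally, if the positions of the `hubs' $A$ were known, the edges from $A$ to the other vertices would carry a signal-to-noise ratio $W(A)/n$, and this must pay for locating $|A|$ vertices. Lemma \ref{lem:basic} relates the hub density to the classical parameters:
\begin{equation}\label{eq:basic}
\max\Big\{\lambda,\ \lambda(\Delta(H)-D)^2,\ \frac{q^{-D}-1}{D}\Big\}\le\Gamma_q(H)\le\Delta(H)^2q^{-D}\,.
\end{equation}

Our first theorem gives a sufficient condition for detection.

\begin{theorem}\label{thm:upper}
Let $\{H_n\}$ be non-empty graphs with $v(H_n)\le n$, and let $q=q_n\in(0,1)$. If $\Gamma_q(H_n)\ge M^{7}n$ for all large $n$, then $\P_{0,n}$ and $\P_{1,n}$ are strongly distinguishable.
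\end{theorem}

The second theorem says that below the threshold only the number of edges of the motif matters. Let $\bar\P_{1,n}$ be the law obtained by planting, instead of $H_n$, a uniformly random set of $e(H_n)$ edges.

\begin{theorem}\label{thm:lower}
Let $\{H_n\}$ and $q$ be as in Theorem \ref{thm:upper}. If $\Gamma_q(H_n)\le M^{-16}n$ for all large $n$, then
\[
\|\P_{0,n}-\P_{1,n}\|_{\TV}=2\Phi(\theta_n/2)-1+o(1)\,,
\]
and a threshold on $e(G)$ attains the minimum risk up to $o(1)$. If in addition $\theta_n=O(1)$, then $\|\P_{1,n}-\bar\P_{1,n}\|_{\TV}=o(\theta_n)$.
\end{theorem}

We have not optimized the exponents $7$ and $16$. In the form of \eqref{eq:JM1} and \eqref{eq:JM2}, the two theorems give matching conditions.

\begin{corollary}\label{cor:exp}
Assume $q(1-q)=n^{-o(1)}$.
\begin{enumerate}
\item If $\liminf_{n\to\infty}\log\Gamma_q(H_n)/\log n>1$, the laws are strongly distinguishable.
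\item If $\limsup_{n\to\infty}\log\Gamma_q(H_n)/\log n<1$, they are strongly distinguishable if and only if $\theta_n\to\infty$, and weakly distinguishable if and only if $\liminf_{n\to\infty}\theta_n>0$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:delta}
Let $q$ be fixed. By \eqref{eq:basic}, the corollary contains both \eqref{eq:JM1} and \eqref{eq:JM2}. It also shows that, when $e(H_n)=o(n)$, the term $(5/2)\log v(H_n)$ in \eqref{eq:JM2} can be replaced by $2\log\Delta(H_n)$. The constant $2$ is optimal by Example \ref{ex:bip}.
\end{remark}

For a given sequence of motifs, the theorems also locate the critical edge probability. As $q$ goes from $0$ to $1$, the function $\Gamma_q(H_n)$ decreases continuously and strictly from $\infty$ to $0$. So there is a unique $q_c(n)$ at which it equals $n$.

\begin{corollary}\label{cor:qc}
Assume $e(H_n)=o(n)$, $\Delta(H_n)\le n^{1/2-\eps}$ for some $\eps>0$, and $q_c(n)\to q_*\in(0,1)$. Then the laws are strongly distinguishable for every fixed $q<q_*$, and are not weakly distinguishable for any fixed $q>q_*$.
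\end{corollary}

\begin{remark}
The hub density can be approximated within a factor $D$ in polynomial time by greedy peeling, as in \cite{Cha}. Start from $U=V(H)$, and repeatedly delete a vertex $a$ with the smallest marginal $W(U)-W(U\setminus\{a\})$. In an optimal set $A$ every marginal is at least $\Gamma_q(H)$, and by \eqref{eq:hyper} marginals increase with the set. Hence, just before the first vertex of $A$ is deleted, all marginals in $U$ are at least $\Gamma_q(H)$. Their sum is at most $DW(U)$, so $W(U)/|U|\ge\Gamma_q(H)/D$. The test in Theorem \ref{thm:upper} uses exhaustive search, and we make no claim about its efficiency.
\end{remark}

\section{The case of multiple planted subgraphs}\label{sec:multi}

Following \cite[Section 4]{JM}, let $\P^{(m)}_{1,n}$ be the law obtained by planting $m=m_n\ge1$ copies of $H_n$ through independent uniform injections. The copies may overlap. The bounds in \cite{JM} match for small motifs in two regimes: when $m_n$ is bounded, and (up to subpolynomial factors in $m_n$) when $v(H_n)$ is bounded. The next theorem needs no such restriction.

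\begin{theorem}\label{thm:multi}
Let $\{H_n\}$ and $q$ be as in Theorem \ref{thm:upper}, and let $m_n\ge1$ be arbitrary.
\begin{enumerate}
\item If $\Gamma_q(H_n)\ge M^7n$ for all large $n$, then $\P_{0,n}$ and $\P^{(m)}_{1,n}$ are strongly distinguishable.
\item If $\Gamma_q(H_n)\le M^{-16}n$ for all large $n$, then
\[
\|\P_{0,n}-\P^{(m)}_{1,n}\|_{\TV}=2\Phi(m_n\theta_n/2)-1+o(1)\,,
\]
and a threshold on $e(G)$ attains the minimum risk up to $o(1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For fixed $q$, the condition $m_ne(H_n)/n\to\infty$ was shown in \cite{JM} to be sufficient for strong distinguishability. Under the hypothesis of part 2 it is also necessary.
\end{remark}

\appendix

\section{Examples: Statistical limits}\label{app:ex}

The density $q$ is fixed, except in the last example. We write $Z$ for the likelihood ratio. Recall that $\E_0Z^2\to1$ rules out weak distinguishability, and that $\E_0Z^2$ is the mean of $q^{-j}$, where $j$ is the number of edges shared by two independent random copies of the motif.

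\begin{example}[Small degrees]
If $\Delta(H_n)=n^{o(1)}$, then \eqref{eq:basic} gives $\log\Gamma_q(H_n)=d(H_n)\log(1/q)+o(\log n)$. So \eqref{eq:JM1} is sharp for all such motifs with $o(n)$ edges.

Take the hypercube on $k\le n$ vertices, and let $\gamma=2/\log_2(1/q)$. The bounds in \cite{JM} leave open the range between $k=n^{2\gamma/(2+5\gamma)}$ and $k=n^{\gamma}$. Here $\Gamma_q=k^{1/\gamma}n^{o(1)}$. Hence the threshold is at $k=n^{\gamma+o(1)}$ if $q\le1/4$. If $q>1/4$, the laws are strongly distinguishable exactly when $(k\log k)/n\to\infty$.
\end{example}

\begin{example}[Complete bipartite graphs]\label{ex:bip}
Let $H=K_{t,b}$ with $b\ge t^2$. Then $d(H)=tb/(t+b)\in(t-1,t)$, so we may orient all edges toward the side of size $t$. This gives
\[
\Gamma_q(K_{t,b})=b^2(q^{-t}-1)/t\,.
\]
For $tb=o(n)$, the threshold is therefore $t\log(1/q)+2\log b=(1+o(1))\log n$.

In particular, for $t=\lceil\sqrt{\log n}\rceil$ and $b=\lfloor\sqrt n/\log n\rfloor$, the laws are strongly distinguishable by Theorem \ref{thm:upper}. This motif has $d(H)=o(\log v(H))$ and $v(H)=o(\sqrt n)$. So the second assertion of \cite[Theorem 2]{JM} (arXiv version), which claims indistinguishability under these two conditions, does not hold as stated. Condition \eqref{eq:JM2} is not affected.
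\end{example}

\begin{example}[The classical parameters do not suffice]\label{ex:twins}
Let $p=n^{2/5+o(1)}$ be prime and let $t=\lfloor\frac25\log_{1/q}n\rfloor$. Let $H$ consist of $p$ disjoint copies of $K_{t,p}$. Let $H'$ be the bipartite graph that joins each `line' $(\alpha,\beta)\in\mathbb F_p^2$ to the `points' $(i,\alpha i+\beta)\in[t]\times\mathbb F_p$, $i\in[t]$.

Both graphs have $p^2$ vertices of degree $t$ on one side and $tp$ vertices of degree $p$ on the other. Hence both have maximum density $tp/(t+p)$, leading eigenvalue $\sqrt{tp}$, and $n^{4/5+o(1)}$ edges.

Orient all edges toward the vertices of degree $p$. Then $\Gamma_q(H)\ge p^2(q^{-t}-1)/t=n^{6/5+o(1)}$. In $H'$, two distinct lines share at most one point, so $\Gamma_q(H')\le pq^{-t}+\lambda p^2=n^{4/5+o(1)}$. Thus the laws are strongly distinguishable for $H$, and not even weakly distinguishable for $H'$.
\end{example}

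\begin{example}[Logarithmic factors are needed on both sides]\label{ex:log}
The star $K_{1,b}$, oriented toward its center, has $\Gamma_q=\lambda b^2$. Two random copies with different centers share at most one edge. With the same center, their overlap is hypergeometric. Hence
\[
\E_0Z^2\le1+\frac{\lambda b^2}{(n-1)^2}+\frac1n\exp\Big(\frac{\lambda b^2}{n-1}\Big)\,.
\]
So a star with $\Gamma_q\sim\frac12n\log n$ cannot be detected.

Next, let $k=2D+1$ with $D$ the least integer such that $kq^{-D}\ge3n$. The null graph contains $K_k$ with probability at most $(\ee nq^D/k)^k=o(1)$, so $K_k$ can be detected. Orient it by $\partial v=\{v+1,\dots,v+D\}$ modulo $k$. Splitting each term of \eqref{eq:hyper} equally among the vertices of $T$ and using cyclic symmetry gives $\Gamma_q=W(V(K_k))/k\le2\sum_{j=0}^Dq^{-j}=O(n/\log n)$.
\end{example}

\begin{example}[Polynomially small density]\label{ex:sparse}
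Let $H=K_4$ and $q=n^{-3/5}$. Then $D=2$, and $\Gamma_q\ge n^{6/5-o(1)}$ by \eqref{eq:basic}. However, $\E_0Z^2-1=O(\sum_Fn^{-v(F)}q^{-e(F)})=o(1)$, where $F$ ranges over the non-empty subgraphs of $K_4$. So Corollary \ref{cor:exp} fails without a restriction on $q$.
\end{example}

\section{Proofs: Statistical limits}

We drop the index $n$, assume that $n$ is large, and write $V=V(H)$, $\Gamma=\Gamma_q(H)$, $\Delta=\Delta(H)$. We often use the bounds
\[
M\ge4\log n\,,\qquad \max\{1/q,\ 1/(1-q),\ 1/\lambda\}\le M\,,\qquad \log(1/q)\ge1-q\,.
\]
The terms with $v=w$ in $W(U)$ add up to
\begin{equation}\label{eq:S}
S(U):=\sum_{v\in V}\big(q^{-|\partial v\cap U|}-1\big)\le W(U)\le\Gamma|U|\,.
\end{equation}

\begin{lemma}\label{lem:basic}
The inequalities \eqref{eq:basic} hold.
\end{lemma}
\begin{proof}
We have $W(\{a\})=\lambda c(\{a\})^2$, and some vertex has in-degree at least $\max\{1,\Delta-D\}$. The maximum out-degree is an integer that is at least $d(H)$, so $|\partial v|=D$ for some $v$. Then \eqref{eq:S} with $U=\partial v$ gives $q^{-D}-1\le D\Gamma$. Finally, at most $|A|\Delta^2$ pairs $(v,w)$ contribute to $W(A)$, each at most $q^{-D}$.
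\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Call a test \emph{increasing} if adding edges to $G$ never changes its value from $1$ to $0$. Given a non-empty $A\subseteq V$ and a level $\Lambda\ge n$, let $B=V\setminus A$ and $T_v=\partial v\cap A$. For $x\subseteq A$, define
\[
g(x)=\sum_{w\in B}q^{-|T_w|}\one\{T_w\subseteq x\}\,,\qquad f(x)=\min\{g(x),\Lambda\}\,.
\]
Let $X\subseteq A$ contain each element independently with probability $q$, and put
\[
\kappa=\sum_{v\in B}\E\big[f(X\cup T_v)-f(X)\big]\,.
\]

\begin{lemma}\label{lem:test}
If $\kappa\ge20\Lambda|A|\log n$, there is an increasing test with risk at most $1/n+2/\log n$.
\end{lemma}
\begin{proof}
Since $\E f(X\cup T_v)=\E[q^{-|T_v|}\one\{T_v\subseteq X\}f(X)]$ and $\E g(X)=|B|$, we have $\kappa=\Cov(g(X),f(X))$. Both $f$ and $g-f$ are nondecreasing functions of $g$, so their covariance is nonnegative. Hence $\Var f(X)\le\kappa$.

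For an injection $\psi:A\to[n]$ and $y\notin\psi(A)$, let $x_y$ be the set of $a\in A$ such that $y$ is adjacent to $\psi(a)$ in $G$. Set
\[
Y_\psi(G)=\sum_{y\notin\psi(A)}\big(f(x_y)-\E f(X)\big)\,.
\]
The test outputs $1$ if $\max_\psi Y_\psi(G)\ge\kappa/2$. It is increasing.

Under $\P_0$, the $x_y$ are independent copies of $X$. The summands are bounded by $\Lambda$, and their total variance is at most $n\kappa\le\Lambda\kappa$. Bernstein's inequality gives
\[
\P_0(Y_\psi\ge\kappa/2)\le\exp\Big(-\frac{\kappa^2/4}{2(\Lambda\kappa+\Lambda\kappa/6)}\Big)\le\exp\Big(-\frac{\kappa}{10\Lambda}\Big)\le n^{-2|A|}\,.
\]
A union bound over $\psi$ shows that the null error is at most $1/n$.

Under $\P_1$, condition on $\varphi$ and take $\psi=\varphi|_A$. For $v\in B$, let $X_v$ be the set $x_{\varphi(v)}$ computed in $G_0$. Then
\[
Y_\psi(G)\ge Y_\psi(G_0)+\sum_{v\in B}\delta_v\,,\qquad \delta_v=f(X_v\cup T_v)-f(X_v)\in[0,\Lambda]\,.
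\]
The $\delta_v$ are independent and their means sum to $\kappa$. The two terms on the right therefore have means $0$ and $\kappa$, and each has variance at most $\Lambda\kappa$. By Chebyshev's inequality, $Y_\psi(G)<\kappa/2$ has probability at most $32\Lambda/\kappa\le2/\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We distinguish three cases. In each we find an increasing test with risk $O(1/\log n)$.

\emph{Case 1: $q^{-d(H)}\ge n\log n$.} Test for the presence of a densest subgraph $F$ of $H$. Under $\P_1$ it is always present. Under $\P_0$ it is present with probability at most $(nq^{d(H)})^{v(F)}\le1/\log n$.

In the other cases we assume $q^{-d(H)}<n\log n$. Then $d(H)\le2M$, and
\begin{equation}\label{eq:Dupper}
D+1\le3M\,,\qquad q^{-D}\le Mn\,.
\end{equation}

\emph{Case 2: $S(A)\ge31M^2n|A|$ for some non-empty $A$.} Use this $A$ and $\Lambda=3n$. By Markov's inequality, $g(X)\le2n$ with probability at least $1/2$. The events $\{g(X)\le2n\}$ and $\{T_v\not\subseteq X\}$ are both decreasing, so by Harris's inequality they occur together with probability at least $(1-q^{|T_v|})/2$. When they do, the term $w=v$ of $g$ gives
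\[
f(X\cup T_v)-f(X)\ge\min\{n,q^{-|T_v|}\}\ge q^{-|T_v|}/M\,,
\]
by \eqref{eq:Dupper}. The vertices of $A$ contribute at most $Mn|A|$ to $S(A)$. Hence
\[
\kappa\ge\frac1{2M}\sum_{v\in B}\big(q^{-|T_v|}-1\big)\ge\frac{S(A)-Mn|A|}{2M}\ge15Mn|A|\ge20\Lambda|A|\log n\,,
\]
and Lemma \ref{lem:test} applies.

\emph{Case 3: $S(U)\le31M^2n|U|$ for all $U$.} Choose a non-empty $A_0$ with $W(A_0)=\Gamma|A_0|$. For $A\subseteq A_0$, let
\[
W'(A)=\sum_{v,w\notin A}\big(q^{-|\partial v\cap\partial w\cap A|}-1\big)
=\sum_{v,w\in V}\ \sum_{\emptyset\ne T\subseteq\partial v\cap\partial w\cap A_0}\lambda^{|T|}\one\{T\subseteq A,\ v\notin A,\ w\notin A\}\,.
\]
Form $A$ by deleting each element of $A_0$ independently with probability $1/(D+1)$. Since $v,w\notin T$ and $|T|\le D$, each indicator has mean at least $\ee^{-1}(D+1)^{-2}\ge1/(27M^2)$. So there is a non-empty $A$ with $W'(A)\ge\Gamma|A|/(27M^2)$. Use this $A$ and $\Lambda=400M^3n$.

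For $v,w\in B$, the assumption of this case and \eqref{eq:Dupper} give
\[
\E g(X\cup T_v\cup T_w)\le n+S(T_v\cup T_w)\le n+31M^2n\cdot6M\le\Lambda/2\,.
\]
Thus the event $\mathcal E_{vw}=\{g(X\cup T_v\cup T_w)\le\Lambda\}$ has probability at least $1/2$. It depends only on $X\setminus(T_v\cup T_w)$. Moreover,
\begin{align*}
f(X\cup T_v)-f(X)&\ge\big(g(X\cup T_v)-g(X)\big)\one\{g(X\cup T_v)\le\Lambda\}\\
&=\sum_{w\in B}q^{-|T_w|}\,\one\{T_w\setminus T_v\subseteq X\}\,\one\{T_w\cap T_v\not\subseteq X\}\,\one_{\mathcal E_{vw}}\,.
\end{align*}
The three indicators in each term are independent, so that term has mean at least $\frac12(q^{-|T_v\cap T_w|}-1)$. Summing over $v$ and $w$,
\[
\kappa\ge\frac{W'(A)}2\ge\frac{M^5n|A|}{54}\ge20\Lambda|A|\log n
\]
for large $n$. Lemma \ref{lem:test} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Throughout this subsection $\Gamma\le M^{-16}n$. By \eqref{eq:basic}, $\Gamma\ge\lambda\ge1/M$ and $q^{-D}\le1+D\Gamma\le n^2$. Consequently
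\begin{equation}\label{eq:Dlower}
M\le n\,,\qquad D\le2M\,,\qquad q^{-D}\le3M\Gamma\,.
\end{equation}
Put $D_1=D+1$, $J=4DD_1$ and $L=\lfloor\log_2n\rfloor+1\le M$.

We will bound the second moment of the likelihood ratio, which is a sum over overlaps of two copies of $H$. The difficulty is that the two copies can orient a shared edge in opposite ways. We therefore pass to an orientation that is mostly determined by a vertex label with few values.

\begin{lemma}\label{lem:layers}
There are a \emph{level} function $\ell:V\to[L]$ and an orientation of $H$, with out-neighborhoods $\partial_1v$, such that for every $v$:
\begin{enumerate}
\item[(i)] $|\partial_1v|\le D_1$;
\item[(ii)] $\ell(w)\ge\ell(v)$ for all $w\in\partial_1v$;
\item[(iii)] $v$ has at most $J$ neighbors $w$ with $\ell(w)\ge\ell(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U_1=V$. Given $U_j\ne\emptyset$, let $X_j$ be the set of its vertices with more than $J$ neighbors in $U_j$. Since $e(U_j)\le D|U_j|$, we have $|X_j|\le|U_j|/(2D_1)$. Let $U_{j+1}$ maximize $e(U)-D_1|U|$ over $X_j\subseteq U\subseteq U_j$. Comparing with $U=X_j$,
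\[
-|U_{j+1}|\ge e(U_{j+1})-D_1|U_{j+1}|\ge-D_1|X_j|\,.
\]
So $|U_{j+1}|\le|U_j|/2$, and $U_{L+1}$ is empty. Set $\ell=j$ on $U_j\setminus U_{j+1}$. Property (iii) holds because $X_j\subseteq U_{j+1}$.

By maximality, $e(U_{j+1}\cup U)-e(U_{j+1})\le D_1|U|$ for every $U\subseteq U_j\setminus U_{j+1}$. This is Hall's condition for assigning each edge that lies in $U_j$, but not in $U_{j+1}$, to an endpoint of level $j$, with at most $D_1$ edges per vertex. Orient each edge away from the endpoint to which it is assigned. This gives (i) and (ii).
\end{proof}

Let $c_1,W_1,S_1,\Gamma_1$ be defined like $c,W,S,\Gamma$, with $\partial_1$ in place of $\partial$.

\begin{lemma}\label{lem:rank}
We have $\Gamma_1=O(M^5\Gamma)$. Moreover, there is a \emph{rank} function $r:V\to[L]$ such that for every $a\in V$,
\begin{equation}\label{eq:rank}
\sum_{T:\ a\in T,\ \min_Tr=r(a)}\lambda^{|T|}c_1(T)^2\le2D_1\Gamma_1\,.
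\end{equation}
\end{lemma}
\begin{proof}
For $U\subseteq V$, let $\partial U=\bigcup_{a\in U}\partial a$, so that $|\partial U|\le D|U|$. If $v\notin\partial U$, every edge between $v$ and $U$ leaves $v$ in the original orientation, and hence $\partial_1v\cap U\subseteq\partial v\cap U$. Treating the vertices of $\partial U$ separately, we get
\[
S_1(U)\le S(U)+D|U|q^{-D_1}\,,\qquad W_1(U)\le W(U)+2\sum_{v\in\partial U}S_1(\partial_1v)\,.
\]
With \eqref{eq:S}, this gives $\Gamma_1\le\Gamma+2DD_1(\Gamma+Dq^{-D_1})$, which is $O(M^5\Gamma)$ by \eqref{eq:Dlower}.

Since $c_1(T)=0$ for $|T|>D_1$, every $U\subseteq V$ satisfies
\[
\sum_{a\in U}\ \sum_{T:\ a\in T\subseteq U}\lambda^{|T|}c_1(T)^2\le D_1W_1(U)\le D_1\Gamma_1|U|\,.
\]
So the inner sum is at most $2D_1\Gamma_1$ for at least half of the $a\in U$. Starting from $U=V$, give these vertices rank $1$, remove them, and repeat with ranks $2,3,\dots$. The process ends within $L$ rounds.
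\end{proof}

A \emph{pairing} is a set $P\subseteq V\times V$ whose elements have distinct first coordinates and distinct second coordinates. We view $P$ as a graph, joining $(v,w)$ and $(v',w')$ when both $vv'$ and $ww'$ are edges of $H$. Let $e(P)$ be its number of edges.

Let $Z=d\P_1/d\P_0$, and let $\varphi,\varphi'$ be independent uniform injections. Then
\begin{equation}\label{eq:second}
\E_0Z^2=\E(1+\lambda)^{|\varphi(E(H))\cap\varphi'(E(H))|}=\sum_{(P,F)}\frac{\lambda^{e(F)}}{(n)_{|P|}}\,.
\end{equation}
Here $P$ is a pairing, possibly empty, and $F$ is a spanning subgraph of $P$ without isolated vertices. To see this, expand the power over sets of shared edges. Such a set corresponds to a pair $(P,F)$ with $\varphi(v)=\varphi'(w)$ for all $(v,w)\in P$, and this event has probability $1/(n)_{|P|}$.

For $s\ge2$, let $a_s$ be the sum of $\lambda^{e(F)}$ over the pairs $(P,F)$ with $|P|=s$ and $F$ connected. In particular $a_2=2\lambda e(H)^2$. The next lemma is the main estimate.

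\begin{lemma}\label{lem:cluster}
There is an absolute constant $C$ such that $a_s\le\lambda e(H)^2(CM^{15}\Gamma)^{s-2}$ for all $s\ge3$.
\end{lemma}
\begin{proof}
\emph{Step 1: aligning the two copies.} Call a pair $(v,w)$ \emph{aligned} if $\ell(v)=\ell(w)$ and $r(v)=r(w)$. An aligned pair has a level and a rank. Call a pairing aligned if all its elements are.

For a connected graph $F$ on $[s]$ and $\tau\in([L]^2)^s$, let $h(F,\tau)$ be the number of injective homomorphisms $F\to H$ that send each $i$ to a vertex with level and rank $\tau_i$. Numbering the elements of $P$ in all $s!$ ways, and using Cauchy--Schwarz,
\begin{equation}\label{eq:align}
a_s=\frac1{s!}\sum_F\lambda^{e(F)}\Big(\sum_\tau h(F,\tau)\Big)^2\le\frac{L^{2s}}{s!}\sum_F\lambda^{e(F)}\sum_\tau h(F,\tau)^2\le L^{2s}\sum_Pq^{-e(P)}\,.
\end{equation}
The last sum is over connected aligned pairings of size $s$. We used that the sum of $\lambda^{e(F)}$ over all spanning subgraphs $F$ of $P$ equals $q^{-e(P)}$.

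\emph{Step 2: exploring a pairing.} We list the elements of such a $P$ as $x_1,\dots,x_s$, with $x_i=(v_i,w_i)$. Start with two adjacent elements $x_1,x_2$. For $i\ge3$, choose $x_i$ and a \emph{parent} $p_i<i$ by one of two rules. Any remaining ties are broken arbitrarily.
\begin{itemize}
\item \emph{Up step.} Suppose some listed $x_p$ has an unlisted neighbor $y$ with $\ell(y)\ge\ell(x_p)$. Take the smallest such $p$, and set $x_i=y$ and $p_i=p$.
\item \emph{Down step.} Otherwise, all listed neighbors of any unlisted $y$ have strictly larger level than $y$. If $y$ has listed neighbors, its \emph{anchor} is the index of the one with smallest rank, ties being broken by smallest index. Since $P$ is connected, some $y$ has an anchor. Let $x_i$ be one with the smallest anchor, let $p_i$ be that anchor, and let $t_i$ be the number of listed neighbors of $x_i$.
\end{itemize}
The parents are nondecreasing along the up steps, because an element that has no unlisted neighbor of equal or larger level never acquires one.

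They are also nondecreasing along the down steps. Indeed, let $i<i'$ be down steps. If $p_{i'}\ge i$, then $p_{i'}>p_i$. If $p_{i'}<i$, then $p_{i'}$ was already the anchor of $x_{i'}$ at step $i$, so $p_{i'}\ge p_i$ by the choice of $x_i$.

Call the sequence of step types and parents the \emph{schedule}. There are at most $2^{s+j}$ nondecreasing sequences of length $j$ in $[s]$. So there are at most $2^s\cdot2^{3s}=16^s$ schedules.

\emph{Step 3: counting edges.} Let $u$ be the number of up steps. We claim that
\begin{equation}\label{eq:edges}
e(P)\le1+(D_1+2)u+\sum_{i\text{ down}}t_i\,.
\end{equation}
Orient each edge of $P$ as its first coordinate is oriented by $\partial_1$. All out-degrees are then at most $D_1$, and no edge points to a smaller level. At most $D_1u$ edges leave elements added by up steps. At most $t_i$ edges go from an element $x_i$ added by a down step to earlier elements. One edge joins $x_1$ and $x_2$.

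Every remaining edge has the form $x_i\to x_j$, where $j>\max\{i,2\}$ and either $i\le2$ or $i$ is a down step. Since $\ell(x_j)\ge\ell(x_i)$, all steps after $\max\{i,2\}$, up to and including $j$, are up steps. So $j$ is an up step. Also, $i$ is the last down step before $j$ if there is one, and $i\le2$ otherwise. Hence there are at most $2u$ remaining edges, which proves \eqref{eq:edges}.

\emph{Step 4: summing over a fixed schedule.} By \eqref{eq:edges}, $q^{-e(P)}$ is at most $q^{-1}$ times a product of weights: $q^{-D_1-2}$ for each up step, and $q^{-t_i}$ for each down step. There are at most $4e(H)^2$ choices of $(x_1,x_2)$. Given $x_1,\dots,x_{i-1}$ and $p=p_i$, we bound the total weight of the possible $x_i$.

In an up step, alignment and Lemma \ref{lem:layers}(iii) leave at most $J$ choices for each coordinate. By \eqref{eq:Dlower}, the total weight is at most $J^2q^{-D_1-2}=O(M^8\Gamma)$.

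In a down step, consider a possible $x_i=(v,w)$, and let $I_{vw}\subseteq[i-1]$ index its listed neighbors. Then $p\in I_{vw}$, and $r(x_j)\ge r(x_p)$ for all $j\in I_{vw}$. These neighbors have strictly larger level, so Lemma \ref{lem:layers}(ii) gives both $v_j\in\partial_1v$ and $w_j\in\partial_1w$ for $j\in I_{vw}$. Also
\[
q^{-|I_{vw}|}=\frac1{1-q}\sum_{I:\ p\in I\subseteq I_{vw}}\lambda^{|I|}\,.
\]
Write $v_I=\{v_j:j\in I\}$ and $w_I=\{w_j:j\in I\}$. The total weight is thus at most
\[
\frac1{1-q}\sum_I\lambda^{|I|}c_1(v_I)c_1(w_I)\,,
\]
where $I$ ranges over the subsets of $[i-1]$ that contain $p$ and in which $x_p$ has minimum rank. The maps $I\mapsto v_I$ and $I\mapsto w_I$ are injective and preserve size. By Cauchy--Schwarz and \eqref{eq:rank}, applied with $a=v_p$ and $a=w_p$, the total weight is at most $2D_1\Gamma_1/(1-q)=O(M^7\Gamma)$.

Summing over $x_s,x_{s-1},\dots,x_1$ in turn, and then over schedules, \eqref{eq:align} gives
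\[
a_s\le(16L^2)^s\cdot4e(H)^2q^{-1}\,(C'M^8\Gamma)^{s-2}
\]
for an absolute constant $C'$. Since $L\le M$, $q^{-1}\le\lambda M$ and $s\ge3$, the lemma follows.
\end{proof}

Let $\xi=(e(G)-Nq)/\sqrt{Nq(1-q)}$ be the standardized edge count. Under $\P_0$ it has mean $0$ and variance $1$. Under $\P_1$ it has mean $\theta$ and variance at most $1$. By \eqref{eq:Dlower},
\begin{equation}\label{eq:clt}
Nq(1-q)\to\infty\,,\qquad\text{and}\qquad m\,e(H)=O(\sqrt{NM})=o(N)\quad\text{whenever }m\theta=O(1)\,.
\end{equation}

\begin{lemma}\label{lem:bar}
If $\theta=O(1)$, then $\|\P_1-\bar\P_1\|_{\TV}=o(\theta)$.
\end{lemma}
\begin{proof}
Define $\Psi(z)=\exp\big(\sum_{s\ge2}a_s(z/n)^s\big)=\sum_{s\ge0}b_sz^s$. Decomposing $F$ in \eqref{eq:second} into its connected components gives
\begin{equation}\label{eq:gf}
\E_0Z^2\le\sum_{s=0}^nb_s\frac{n^s}{(n)_s}\,.
\end{equation}
We have $a_2/(n)_2=\theta^2$, and Lemma \ref{lem:cluster} gives $a_s/n^s\le\theta^2(C/M)^{s-2}$ for $s\ge3$. So $\log\Psi(z)=\theta^2(z^2+o(1))$ for each fixed $z$. Note also that $n^s/(n)_s\le\ee^s$ for all $s\le n$, and that $n^s/(n)_s=1+o(1)$ uniformly for $s\le\log n$.

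The ratio $\bar Z=d\bar\P_1/d\P_0$ is a function of $e(G)$, and $e(G)$ has the same law under $\P_1$ and $\bar\P_1$. Hence $\bar Z=\E_0[Z\mid e(G)]$. For any function $R$ of $e(G)$ we therefore have
\begin{equation}\label{eq:proj}
4\|\P_1-\bar\P_1\|_{\TV}^2\le\E_0(Z-\bar Z)^2\le\E_0(Z-R)^2=\E_0Z^2-2\E_1R+\E_0R^2\,.
\end{equation}
Passing to subsequences, we may assume that $\theta$ converges.

Suppose $\theta\to0$. Since $b_0=1$, $b_1=0$ and $b_2=a_2/n^2$, the bound \eqref{eq:gf} gives
\[
\E_0Z^2\le1+\theta^2+\big(\Psi(\ee)-1-b_2\ee^2\big)=1+\theta^2+o(\theta^2)\,.
\]
For $R=1+\theta\xi$ we have $\E_1R=\E_0R^2=1+\theta^2$. So \eqref{eq:proj} is $o(\theta^2)$.

Suppose $\theta\to\theta_*>0$. Splitting \eqref{eq:gf} at $s=\log n$ gives
\[
\E_0Z^2\le(1+o(1))\Psi(1)+n^{-1}\Psi(\ee^2)=\ee^{\theta_*^2}+o(1)\,.
\]
Take $R=\exp(\theta\xi-\theta^2/2)$. By \eqref{eq:clt}, both $\xi$ under $\P_0$ and $\xi-\theta$ under $\P_1$ are distributed as sums of independent centered terms of size $o(1)$, with total variance $1+o(1)$. Their moment generating functions thus converge to the Gaussian one. Hence $\E_0R^2$ and $\E_1R$ both tend to $\ee^{\theta_*^2}$, and \eqref{eq:proj} is $o(1)$.
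\end{proof}

It remains to analyze the edge count. We do so for any number of copies. Let $\bar\P_1^{(m)}$ be the law obtained by planting $m$ independent uniformly random sets of $e(H)$ edges.

\begin{lemma}\label{lem:count}
For any $m=m_n\ge1$, the best test of the form $\one\{\xi\ge t\}$ has risk at most $2-2\Phi(m\theta/2)+o(1)$ for $\P_0$ against $\P_1^{(m)}$. If $m\theta=O(1)$, then also $\|\P_0-\bar\P_1^{(m)}\|_{\TV}=2\Phi(m\theta/2)-1+o(1)$.
\end{lemma}
\begin{proof}
First let $m\theta=O(1)$, and let $Y$ be the number of distinct planted edges. In both planted models, two of the planted sets share $e(H)^2/N$ edges on average. So the nonnegative variable $m\,e(H)-Y$ has mean at most $m^2e(H)^2/N$, which is $o(m\,e(H))$ by \eqref{eq:clt}. Given $Y$, the variable $e(G)-Y$ is binomial with parameters $N-Y$ and $q$. Hence $\xi-m\theta$ is asymptotically standard normal in both planted models, as is $\xi$ under $\P_0$. The threshold $t=m\theta/2$ has the stated risk.

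The likelihood ratio of $\bar\P_1^{(m)}$ is the average over $Y$ of $q^{-Y}\binom{e(G)}{Y}/\binom NY$, which is nondecreasing in $e(G)$. So the total variation distance is attained by a threshold on $\xi$. It equals $\sup_t[\Phi(t)-\Phi(t-m\theta)]+o(1)$, as claimed.

Now let $m\theta\to\infty$. Planting more copies only increases $\xi$, so we are free to reduce $m$. Along a subsequence with $\theta\to\infty$, take $m=1$ and $t=\theta/2$; the risk is at most $8/\theta^2$ by Chebyshev's inequality. Along a subsequence with $\theta$ bounded, take $m=\lceil K/\theta\rceil$ for a constant $K$. The risk is then at most $2-2\Phi(K/2)+o(1)$, and $K$ is arbitrary. The general case follows by passing to subsequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
If $\theta\to\infty$, Lemma \ref{lem:count} with $m=1$ gives a threshold test with vanishing risk. If $\theta=O(1)$, combine that lemma with Lemma \ref{lem:bar}. The general case follows by passing to subsequences.
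\end{proof}

\subsection{Proofs of Corollaries \ref{cor:exp} and \ref{cor:qc}}

Corollary \ref{cor:exp} follows from the two theorems, because $M=n^{o(1)}$ under its hypothesis.

For Corollary \ref{cor:qc}, let $h(u)$ be the value of $\log\Gamma_q(H_n)$ at $\lambda=\ee^u$. By \eqref{eq:hyper}, $h$ is a maximum of convex functions, hence convex. Let $u_c=O(1)$ correspond to $q_c(n)$, so that $h(u_c)=\log n$.

By \eqref{eq:basic}, $q_c^{-D}\le1+Dn\le n^2$, so $D\le K\log n$ for a constant $K$. At $u_0=-\log(K\log n)$ we have $q^{-D}=(1+\lambda)^D\le\ee$, and \eqref{eq:basic} gives $h(u_0)\le(1-2\eps)\log n+1$. The chord of $h$ over $[u_0,u_c]$ thus has slope $\sigma=\Omega(\log n/\log\log n)$. By convexity,
\[
h(u)\ge\log n+\sigma(u-u_c)\quad\text{for }u\ge u_c\,,\qquad h(u)\le\log n-\sigma(u_c-u)\quad\text{for }u_0\le u\le u_c\,.
\]
For fixed $q\ne q_*$, the difference $|u-u_c|$ stays bounded away from $0$, and $\sigma/\log M\to\infty$. So Theorem \ref{thm:upper} applies if $q<q_*$. If $q>q_*$, Theorem \ref{thm:lower} applies, with $\theta_n\to0$. \qed

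\section{Proofs: Multiple planted subgraphs}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
The tests constructed for Theorem \ref{thm:upper} are increasing, so planting further copies cannot increase their risk. This proves part 1.

For part 2, pass to subsequences. If $m\theta\to\infty$, the claim follows from Lemma \ref{lem:count}. Suppose $m\theta=O(1)$. Replace the $m$ copies of $H$ by uniformly random edge sets, one at a time. Two consecutive laws in this chain arise from $\P_1$ and $\bar\P_1$ by adding the same independent random set of edges, an operation that cannot increase total variation distance. By Lemma \ref{lem:bar},
\[
\|\P_1^{(m)}-\bar\P_1^{(m)}\|_{\TV}\le m\,\|\P_1-\bar\P_1\|_{\TV}=o(m\theta)=o(1)\,.
\]
Lemma \ref{lem:count} now gives both the total variation distance and the optimality of the edge count.
\end{proof}

\end{document}
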